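\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oish}{\widetilde{O}}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A better size--error tradeoff for additive spanners, with weights and local error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Every $n$-vertex graph has a spanner with $O(n^{4/3})$ edges and constant additive error. With polynomially fewer edges the error must be polynomial, and its exponent is unknown. We lower the best known exponent at every size in this range.

For $1\le k\le n^{1/3}$ and $\eps>0$, we show that every weighted graph has a spanner on $O_\eps(nk)$ edges with local error $+\beta W(s,t)$, where
\[
\beta=O_\eps\big(n^{\eps}\max\{n^{2/5}/k^{9/5},\ n^{1/3}/k\}\big)
\]
and $W(s,t)$ is the largest edge weight on the shortest $s$--$t$ path. For weighted graphs the previous bound was $\Oish(\sqrt{n/k})$. The result is also new for unweighted graphs. There the previous bounds were $O(n^{0.403})$ at linear size [Tan and Zhang 2023] and $n^{3/7+\eps}/k^{9/7}$ in general, the latter partly conditional on a conjecture [Bodwin and Vassilevska Williams 2021]. The spanners can be constructed in expected polynomial time.
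\end{abstract}

\section{Introduction}

A \emph{spanner} of an undirected graph $G=(V,E)$ is a subgraph $H$ whose distances are close to those of $G$~\cite{PS89}. When closeness is measured multiplicatively, the tradeoff between error and size is settled up to the girth conjecture~\cite{ADDJS93}. Much less is known when it is measured additively.

\begin{definition}[Additive spanner]
A subgraph $H$ is a $+\beta$ spanner of $G$ if $d_H(s,t)\le d_G(s,t)+\beta$ for all $s,t\in V$. It is a subsetwise $+\beta$ spanner for $S\subseteq V$ if this holds for all $s,t\in S$.
\end{definition}

Unweighted graphs have $+2$, $+4$ and $+6$ spanners on $O(n^{3/2})$, $\Oish(n^{7/5})$ and $O(n^{4/3})$ edges, respectively~\cite{ACIM99,Che13,BKMP10}. In a weighted graph the error has to scale with the weights. We use the following guarantee, studied in~\cite{EGN21,ABHKS21}.

\begin{definition}[Local error]
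Fix a shortest path for each vertex pair, and let $W(s,t)$ be the largest edge weight on the path for $(s,t)$. A subgraph $H$ is a $+\beta W(\cdot,\cdot)$ spanner if $d_H(s,t)\le d_G(s,t)+\beta W(s,t)$ for all $s,t\in V$.
\end{definition}

The three constructions above have all been extended to local error, with at most a polylogarithmic loss in size~\cite{ABSKS20,EGN21,ABHKS21,LL24}. They stop at $n^{4/3}$ edges. As Ahmed et al.~\cite{ABHKS21} point out, this rules out applications that need a nearly linear number of edges. Abboud and Bodwin~\cite{AB17} proved that spanners on $O(n^{4/3-\eps})$ edges must in general have polynomial error. The remaining question is how large that polynomial must be.

\paragraph{Very Sparse Local Additive Spanners.}
For unweighted graphs and linear size, the error has been reduced from $O(n^{9/16})$~\cite{Pet09} to $\Oish(n^{1/2})$~\cite{BV15}, then to $n^{3/7+\eps}$~\cite{BV21}, and then to $O(n^{0.403})$~\cite{TZ23}. The best published lower bound is $\Omega(n^{3/17})$~\cite{BHVWX24}. With $O(nk)$ edges, Bodwin and Vassilevska Williams~\cite{BV21} obtain error $n^{3/7+\eps}/k^{9/7}$. Unless $k=O(1)$ or $k=\Omega(n^{2/13})$, their bound assumes a conjecture on distance preservers; see~\cite{CCTY26} for recent progress on it. For weighted graphs, Elkin, Gitlitz and Neiman~\cite{EGN21} obtain local error $\Oish(\sqrt{n/k})$.

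Our main result improves all of these upper bounds; see Table~\ref{tab:main}.\footnote{The notation $O_\eps(\cdot)$ hides factors that depend only on $\eps$, here of the form $2^{O(1/\eps)}$.}

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $1\le k\le n^{1/3}$. Every $n$-vertex graph with positive real edge weights has a $+\beta W(\cdot,\cdot)$ spanner on $O_\eps(nk)$ edges, where
\begin{enumerate}
\item $\beta=O_\eps(n^{2/5+\eps}/k^{9/5})$ if $k\le n^{1/12}$, and
\item $\beta=O_\eps(n^{1/3+\eps}/k)$ if $k\ge n^{1/12}$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Graphs & Error with $O(nk)$ edges & Range & Ref.\\ \hline
Unweighted & $n^{1/2}/k^{3/2}$ & $k\ge n^{3/17}$ & \cite{Che13}\\
Unweighted & $n^{3/7}/k^{9/7}$ & $k=1$ or $k\ge n^{2/13}$; else conditional & \cite{BV21}\\
Unweighted & $n^{0.403}$ & $k=1$ & \cite{TZ23}\\
Weighted & $(n^{1/2}/k^{1/2})\,W(\cdot,\cdot)$ & all $k$ & \cite{EGN21}\\ \hline
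Weighted & $(n^{2/5}/k^{9/5})\,W(\cdot,\cdot)$ & $k\le n^{1/12}$ & \textbf{[this paper]}\\
Weighted & $(n^{1/3}/k)\,W(\cdot,\cdot)$ & $k\ge n^{1/12}$ & \textbf{[this paper]}\\ \hline
\end{tabular}
\caption{All-pairs additive spanners for $1\le k\le n^{1/3}$. Factors $n^{\eps}$ are omitted.}
\label{tab:main}
\end{table}

At linear size the exponent becomes $2/5$. This is a small gain for unweighted graphs, and a drop from $1/2$ for weighted ones. The unweighted gain grows quickly with $k$. At $n^{13/12}$ edges the exponent is $1/4$, whereas the conditional bound of~\cite{BV21} gives $9/28$ and the weighted bound of~\cite{EGN21} gives $11/24$. We do not know whether Theorem~\ref{thm:main} is tight for any $k$ polynomially smaller than $n^{1/3}$.

The proof goes through a subsetwise tradeoff. Its unweighted case $k=1$ is due to Tan and Zhang~\cite{TZ23}.

\begin{theorem}\label{thm:subset}
Let $\eps>0$ and $k\ge1$. Every $n$-vertex graph with positive real edge weights, and every $S\subseteq V$, has a subsetwise $+\beta W(\cdot,\cdot)$ spanner on $O_\eps(nk)$ edges, where $\beta=O_\eps\big(n^{\eps}\max\{1,\,|S|^{3/2}/k^3\}\big)$.
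\end{theorem}

\paragraph{Sparsifying in Rounds.}
We build on the clustering of~\cite{BV21}. A small cluster has a small boundary, so all paths across it can be kept. A large cluster can afford many paths, which are selected by path buying~\cite{BKMP10} between sampled hubs. As in~\cite{TZ23}, we also place a subsetwise spanner on the boundary of each cluster. A path can then cross many clusters before it needs a hub.

The cluster size controls both how many hubs are needed and how many are affordable. If all clusters are treated at once, each quantity is governed by its own worst size. We instead delete edges in $O(\log^2n)$ rounds. A round works on disjoint clusters of \emph{one} size and leaves all other edges in place. The two quantities then refer to the same size, and that size cancels in the analysis. Disjointness also makes it easy to handle weights.

For $k$ larger than $\log^2 n$ we need one more tool, a bound on unions of shortest paths (Lemma~\ref{lem:union}.2). It is a weighted form, with logarithmic losses, of the conjecture in~\cite{BV21}. We prove it in Section~\ref{sec:union}. The linear-size results do not use it.

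\section{Preliminaries}\label{sec:prelim}

Fix $\eps\in(0,1]$, $k\ge1$ and an integer $N\ge2$. Hidden constants may depend on $\eps$, and logarithms are binary. A graph is \emph{admissible} if it has at most $N$ vertices and integer weights in $[1,W]$, where $W\le N^3$. We first work with admissible graphs and measure error in multiples of $W$. Section~\ref{sec:local} passes to real weights and local error.

In an admissible $n$-vertex graph we break ties as follows. Replace each weight $w(e)$ by $n^5w(e)+\xi(e)$, where the $\xi(e)$ are independent and uniform in $\{1,\dots,n^4\}$. Shortest paths for the new weights are also shortest for $w$. By the isolation lemma~\cite{MVV87}, a given pair has two of them with probability at most $|E|/n^4$. Hence all shortest paths are unique with probability at least $3/4$. We fix such an outcome and call the resulting paths $\pi(s,t)$ \emph{canonical}. Subpaths of canonical paths are canonical. The new weights are at most $N^9$, and are used only to select these paths.

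\begin{lemma}\label{lem:union}
Consider a graph with $z\le N$ vertices and positive integer weights at most $N^9$. Take $p$ paths, each the unique shortest path between its ends. The number of edges in their union is
\begin{enumerate}
\item $O(z+p\sqrt z)$, and
\item $O(z\log N+(zp)^{2/3}\log^2N)$.
\end{enumerate}
\end{lemma}

Coppersmith and Elkin~\cite{CE06} proved that any $p$ distances in an undirected weighted graph are preserved exactly by a subgraph on $O(z+p\sqrt z)$ edges. Such a subgraph contains our paths, which gives part 1. Part 2 is proved in Section~\ref{sec:union}. Set
\[
\kappa:=\max\{1,\ k^{3/2}/\log^3N\}.
\]
Applying part 1 if $\kappa=1$, and part 2 otherwise, gives the form we use.

\begin{corollary}\label{cor:cap}
Any $O(\kappa\sqrt z)$ canonical paths that lie in a common set of $O(z)$ vertices have $O(kz)$ edges in their union.
\end{corollary}

\section{Clusters and rounds}\label{sec:rounds}

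\subsection{Disjoint clusters of one size}

Let $B(v,r)$ be the set of vertices within distance $r$ of $v$, and let $K:=8^{1/\eps}$. The next lemma adapts the ball growing of~\cite{BV21}. We give up covering the whole graph in exchange for disjointness.

\begin{lemma}\label{lem:cluster}
Let $A,R\ge1$, and let $G$ be admissible with $n$ vertices and $m\ge 8K^2Akn$ edges. There are numbers $z$ and $\rho=O(RN^\eps W)$, and a family of \emph{clusters} $C_i$, with the following properties.
\begin{enumerate}
\item Each $C_i$ lies in a ball $B_i$ of radius at most $\rho$ around a center $c_i$. The balls are disjoint, and $z\le|B_i|<2z$.
\item Every shortest path between two vertices of $C_i$ lies in $B_i$.
\item At most $2z/R$ vertices of $C_i$ have a neighbor outside $C_i$. We call them its \emph{ports}.
\item Each $C_i$ spans at least $Akz$ edges. Together the clusters span $\Omega(m/\log N)$ edges.
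\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vol(X)$ be the sum of the degrees in $X$, and put
\[
\mu(X):=\vol(X)+\frac{m}{2Kn}|X|.
\]
For each vertex $v$, let $r_v$ be the least $r$ of the form $8^j\lceil R\rceil W$, $j\ge0$, with $\mu(B(v,8r))\le K\mu(B(v,r))$. Since $\mu(V)\le 6Kn\,\mu(\{v\})$, we have $K^j\le 6Kn$. Hence $r_v=O(RN^\eps W)$.

Scan the vertices by nonincreasing $r_v$. Select $v$ if $B(v,4r_v)$ is disjoint from the corresponding balls of the vertices selected so far. The balls $B(c,8r_c)$ around the selected vertices cover $V$, so
\[
\sum_c\mu(B(c,r_c))\ge 2m/K.
\]
Call $c$ \emph{good} if $\vol(B(c,r_c))\ge\mu(B(c,r_c))/2$. The other selected vertices contribute at most $2\cdot\frac{m}{2Kn}\cdot n=m/K$ to the sum. Therefore the good ones satisfy $\sum_c\vol(B(c,r_c))\ge m/(2K)$.

Fix a good $c$, and write $r=r_c$ and $B=B(c,4r)$. There are $r/W\ge R$ disjoint shells $B(c,t)\setminus B(c,t-W)$ with $t\in\{r+W,r+2W,\dots,2r\}$. Choose $t$ whose shell has at most $|B|/R$ vertices, and let $C=B(c,t)$. All ports of $C$ lie in this shell. A shortest path between vertices of $C$ has length at most $4r$. Each of its vertices is within $2r$ of an end, and so lies in $B$.

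The set $C$ spans every edge incident to $B(c,r)$, hence at least $\vol(B(c,r))/2$ edges. Moreover,
\[
|B|\le\frac{2Kn}{m}\,\mu(B(c,8r))\le\frac{4K^2n}{m}\,\vol(B(c,r)).
\]
So $C$ spans at least $m|B|/(8K^2n)\ge Ak|B|$ edges. Finally, group the good centers by $\lfloor\log|B|\rfloor$, and keep the group whose clusters span the most edges. \qed
\end{proof}

A \emph{round} with radius $R$ applies Lemma~\ref{lem:cluster} to the current graph $G$ and computes canonical paths in $G$. For each $i$ it picks a set $F_i$ of $O(kz)$ edges of $G[B_i]$. This set always includes a shortest path tree $T_i$ of $B_i$ rooted at $c_i$. The round then deletes the edges spanned by $C_i$ that are not in $F_i$. We call the resulting graph $H$. Since the balls are disjoint, $H$ contains every $F_i$.

The constant in our bound on $|F_i|$ will not depend on $A$. We may therefore fix $A$ so that $|F_i|\le Akz/2$. By property 4, a round then deletes an $\Omega(1/\log N)$ fraction of the edges. We repeat rounds as long as the lemma applies. Thus:
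\begin{equation}\label{eq:rounds}
\text{after $O(\log^2N)$ rounds, fewer than $8K^2Akn$ edges remain.}
\end{equation}
The additive errors of the rounds add up, so it suffices to analyze one round.

\subsection{Passages and path buying}

If a shortest path $\pi$ meets $C_i$, its \emph{passage} through $C_i$ is the subpath from its first to its last vertex in $C_i$. We use three facts.
\begin{itemize}
\item The passage lies in $B_i$. So the passages of $\pi$ are vertex-disjoint, and they contain all edges of $\pi$ deleted in the round.
\item Both ends of a passage are ports, unless it contains an end of $\pi$. So there are at most two exceptional passages.
\item Any passage can be replaced by a path in $T_i$ of length at most $2\rho$.
\end{itemize}

\begin{lemma}\label{lem:small}
If $z\le\kappa^{2/3}R^{4/3}$, the round can be carried out with error at most $4\rho$ for all vertex pairs.
\end{lemma}

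\begin{proof}
Put in $F_i$ the canonical paths between all pairs of ports of $C_i$. There are at most $4z^2/R^2\le4\kappa\sqrt z$ of them, so $|F_i|=O(kz)$ by Corollary~\ref{cor:cap}. Every passage of a canonical path survives, apart from the exceptional ones. Each of those costs at most $2\rho$. \qed
\end{proof}

The next lemma is the path-buying argument of~\cite{BKMP10,BV21}, in our setting.

\begin{lemma}\label{lem:buy}
Let $S\subseteq V$ with $|S|=O(\kappa\sqrt z)$. By adding $O(kz)$ edges to each $F_i$, we can ensure that $d_H(s,t)\le d_G(s,t)+6\rho$ for all $s,t\in S$.
\end{lemma}

\begin{proof}
Consider the pairs $s,t\in S$ one at a time. If the inequality fails in the current $H$, \emph{buy} $\pi(s,t)$ by adding each of its passages to the corresponding $F_i$. The whole path then lies in $H$.

Call $(s,i)$ \emph{settled} if $d_H(s,c_i)\le d_G(s,c_i)+2\rho$. Suppose that a bought path $\pi(s,t)$ meets $C_i$ at $x$. After the purchase,
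\[
d_H(s,c_i)\le d_G(s,x)+\rho\le d_G(s,c_i)+2\rho,
\]
so $(s,i)$ is settled, and likewise $(t,i)$. They were not both settled before, since that would give
\[
d_H(s,t)\le d_G(s,c_i)+d_G(c_i,t)+4\rho\le d_G(s,t)+6\rho.
\]
Hence at most $|S|$ bought paths meet $C_i$. Their passages are canonical paths in $B_i$, and Corollary~\ref{cor:cap} applies. \qed
\end{proof}

\section{Very sparse local additive spanners}

\subsection{Subsetwise spanners}

\begin{lemma}\label{lem:subset}
Let $G$ be admissible with $n$ vertices, and let $S\subseteq V$. Then $G$ has a subsetwise spanner for $S$ with $O(nk)$ edges and error
\[
O\big(\max\{1,\ |S|^{3/2}/\kappa^2\}\cdot N^\eps W\log^2N\big).
\]
\end{lemma}

\begin{proof}
Run rounds with radius $R:=\max\{1,|S|^{3/2}/\kappa^2\}$. If $z\le\kappa^{2/3}R^{4/3}$ in a round, use Lemma~\ref{lem:small}. Otherwise $\kappa\sqrt z>\kappa^{4/3}R^{2/3}\ge|S|$, and we use Lemma~\ref{lem:buy}. In both cases distances within $S$ grow by $O(RN^\eps W)$. The claim follows from~\eqref{eq:rounds}. \qed
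\end{proof}

\subsection{All-pairs spanners}

Set
\begin{equation}\label{eq:R}
R:=\max\Big\{1,\ \Big(\frac{N\log N}{\kappa^2}\Big)^{1/3},\ \Big(\frac{N\log N}{\kappa^3}\Big)^{2/5}\Big\}.
\end{equation}

\begin{lemma}\label{lem:all}
Every admissible graph with $n$ vertices has an all-pairs spanner with $O(nk)$ edges and error $O(RN^\eps W\log^4N)$.
\end{lemma}

\begin{proof}
Run rounds with radius $R$. By~\eqref{eq:rounds}, it suffices to carry out each round with error $O(\Gamma)$, where $\Gamma:=RN^\eps W\log^2N$. Note that $\rho=O(\Gamma)$. By Lemma~\ref{lem:small}, we may assume that
\begin{equation}\label{eq:large}
z^{3/2}>\kappa R^2.
\end{equation}

\emph{Inner spanners.} Apply Lemma~\ref{lem:subset} to $G[B_i]$, with the ports of $C_i$ as the subset. Put the resulting $O(kz)$ edges in $F_i$. Distances between ports are the same in $G[B_i]$ as in $G$. Define
\[
Q:=\max\Big\{1,\ \frac{(2z/R)^{3/2}}{\kappa^2}\Big\},\qquad L:=\lceil R/Q\rceil.
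\]
A passage between two ports can now be replaced in $H$ at an extra cost of $O(Q\Gamma/R)$. Any passage can be replaced at an extra cost of at most $2\rho$. Either $L=1$ or $L\le 2R/Q$. In both cases we obtain:
\begin{equation}\label{eq:short}
\text{any $2L$ passages of a shortest path can be replaced at total cost $O(\Gamma)$.}
\end{equation}

\emph{Hubs.} For each ordered pair $(s,t)$ whose canonical path has at least $L$ passages, consider the centers of the first $L$ clusters it meets. These are at most $n^2$ sets of size $L$, drawn from at most $n/z$ centers. The greedy algorithm finds a set $S$ of centers that hits all of them, with
\[
|S|=O\Big(\frac{n\log N}{zL}\Big)
=O\Big(\kappa\sqrt z\cdot\frac{Q\,N\log N}{\kappa\,z^{3/2}R}\Big).
\]
We claim that the last fraction is $O(1)$. If $Q=1$, then by~\eqref{eq:large} it is at most $N\log N/(\kappa^2R^3)$. If $Q>1$, then $z$ cancels, and it equals $2^{3/2}N\log N/(\kappa^3R^{5/2})$. Both values are $O(1)$ by~\eqref{eq:R}. We may therefore apply Lemma~\ref{lem:buy} to $S$. This completes the sets $F_i$, each of which has $O(kz)$ edges.

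\emph{Error.} Let $s,t$ be connected in $G$. If $\pi(s,t)$ has at most $2L$ passages, we are done by~\eqref{eq:short}. Otherwise, one of its first $L$ clusters has its center $c_i$ in $S$, and one of its last $L$ clusters has its center $c_j$ in $S$. Let $x$ be the first vertex of the path in $C_i$, and $y$ the last vertex in $C_j$. By~\eqref{eq:short},
\[
d_H(s,x)+d_H(y,t)\le d_G(s,x)+d_G(y,t)+O(\Gamma).
\]
By Lemma~\ref{lem:buy},
\[
d_H(x,y)\le 2\rho+d_H(c_i,c_j)\le 8\rho+d_G(c_i,c_j)\le 10\rho+d_G(x,y).
\]
Adding the two inequalities gives $d_H(s,t)\le d_G(s,t)+O(\Gamma)$. \qed
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:subset}}\label{sec:local}

We use the standard method of contracting light edges and rounding at each weight scale (cf.~\cite{KS97}). Spacing the scales by a factor $n^\eps$ avoids a logarithmic loss in size.

\begin{proof}[Theorems~\ref{thm:main} and~\ref{thm:subset}]
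Let $G$ have $n\ge2$ vertices and positive real weights. Put $N:=n$ and $\Lambda:=\max\{2,n^\eps\}$, and let $M$ be a minimum spanning forest of $G$. For $i\in\mathbb Z$, let $\theta_i:=\Lambda^{i-1}/n$ and form $G_i$ as follows.
\begin{enumerate}
\item Delete the edges heavier than $\Lambda^i$.
\item Contract the edges of $M$ of weight at most $\theta_i$. Remove loops and isolated vertices, and keep only the lightest of any parallel edges.
\item Replace each weight $w$ by $\lceil w/\theta_i\rceil$.
\end{enumerate}
The graph $G_i$ is admissible with $W=\lceil n\Lambda\rceil$.

The edges of $M$ with weight in $(\theta_i,\Lambda^i]$ give a spanning forest of $G_i$. So $G_i$ has at most twice as many vertices as there are such edges. An edge of $M$ is counted for at most $2+1/\eps$ values of $i$. Hence $\sum_i|V(G_i)|=O(n)$.

Let $H_i$ be the spanner of $G_i$ from Lemma~\ref{lem:all}, and write its error bound as $\beta'W$. Let $H$ consist of $M$ and the edges of $G$ that correspond to edges of some $H_i$. Then $H$ has $O(nk)$ edges.

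Suppose that $\Lambda^{i-1}<W(s,t)\le\Lambda^i$. If $s$ and $t$ are contracted together in step 2, then $d_H(s,t)\le n\theta_i<W(s,t)$. Otherwise their images are at distance at most $d_G(s,t)/\theta_i+n$ in $G_i$. A shortest path between the images in $H_i$ lifts to $H$ using fewer than $n$ contracted edges. Therefore
\[
d_H(s,t)\le d_G(s,t)+\beta'W\theta_i+2n\theta_i\le d_G(s,t)+(2\Lambda\beta'+2)\,W(s,t).
\]

Since $\kappa\ge k^{3/2}/\log^3n$ and $k\le n^{1/3}$, equation~\eqref{eq:R} gives
\[
R=\Oish\big(\max\{n^{1/3}/k,\ n^{2/5}/k^{9/5}\}\big).
\]
The two terms are equal at $k=n^{1/12}$. We have $\Lambda\beta'=\Oish(Rn^{2\eps})$, so running the construction with $\eps/3$ in place of $\eps$ proves Theorem~\ref{thm:main}. For Theorem~\ref{thm:subset}, use Lemma~\ref{lem:subset} instead, applied to the image of $S$ in each $G_i$. \qed
\end{proof}

The only random step is the tie-breaking, whose success can be checked. All other steps take polynomially many arithmetic operations.

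\section{Unions of shortest paths}\label{sec:union}

We now prove Lemma~\ref{lem:union}.2. We define a notion of crossing for edges, and show that two shortest paths cross rarely, while every dense edge set contains a crossing. The conclusion then follows as in the crossing lemma~\cite{ACNS82} and in Sz\'ekely's proof of the Szemer\'edi--Trotter theorem~\cite{Sze97}. That $d(s,\cdot)-d(s',\cdot)$ is monotone along shortest paths from $s$ is also the basis of the preserver bound in~\cite{BV21}.

In this section $d$ is distance in the graph of Lemma~\ref{lem:union}, and $\Pi$ is its set of $p$ paths. Assign each edge $e$ of the union to one path $\pi_e\in\Pi$ that contains it. Fix a power of two $\omega$, and let $E_\omega$ be the set of these edges with weight in $[\omega,2\omega)$. Put
\[
\lambda:=2\lceil\log N\rceil+2,\qquad D:=2\lambda\omega.
\]
There are $O(\log N)$ values of $\omega$, so it suffices to prove
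\begin{equation}\label{eq:class}
|E_\omega|=O\big(z+(zp)^{2/3}\lambda\big).
\end{equation}

\subsection{Crossings}

Two edges of $E_\omega$ are \emph{close} if their endpoints are pairwise within distance $D$. The two components of $\pi_e-e$ are the \emph{rays} of $e$. An \emph{arc} $\alpha$ is an orientation of an edge $e$. We write $\alpha^+$ for the ray containing its head, $\alpha^-$ for the other ray, and $s(\alpha)$ for the end of $\pi_e$ in $\alpha^-$.

A ray of $e$ and a ray of $e'$ are \emph{linked} if they contain vertices $x$ and $x'$, respectively, with
\[
d(x,x')\le D,\qquad d(x,e)\ge8D,\qquad d(x',e')\ge8D.
\]
Here $d(x,e)$ is the distance to the nearer endpoint of $e$. Arcs $\alpha,\gamma$ on close edges are \emph{parallel} if $\alpha^+$ is linked to $\gamma^+$ and $\alpha^-$ is linked to $\gamma^-$. Reversing both arcs preserves this relation.

The \emph{slack} of an arc $(x,y)$ with respect to $\alpha$ is the nonnegative integer
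\[
\sigma_\alpha(x,y):=d(s(\alpha),x)+w(xy)-d(s(\alpha),y).
\]
It vanishes along $\pi_e$, directed as $\alpha$ is. By uniqueness of the shortest path, it is at least $1$ on every other arc with the same head as $\alpha$.

For arcs $\alpha,\gamma$ with tails $a,c$, let $\phi(v):=d(s(\alpha),v)-d(s(\gamma),v)$. Every arc $(x,y)$ satisfies
\begin{equation}\label{eq:phi}
\phi(y)-\phi(x)=\sigma_\gamma(x,y)-\sigma_\alpha(x,y).
\end{equation}
Put $\Delta(\alpha,\gamma):=\phi(a)-\phi(c)$ and $g(\alpha,\gamma):=\sigma_\alpha(\gamma)+\sigma_\gamma(\alpha)$. The pair is \emph{steep} if $g\ge1$ and $|\Delta|\le\lambda g$.

\begin{definition}[Crossing]
Two close, vertex-disjoint edges of $E_\omega$ form a crossing if either
\begin{enumerate}
\item no orientations of them are parallel, or
\item some orientations of them are both parallel and steep.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:few}
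There are $O(p^2\lambda^3)$ crossings.
\end{lemma}

\begin{proof}
Fix $\pi,\pi'\in\Pi$, possibly equal. We count crossings $e,e'$ with $\pi_e=\pi$ and $\pi_{e'}=\pi'$. A subpath of length $O(D)$ has $O(\lambda)$ edges of $E_\omega$. In particular, each $e$ is close to $O(\lambda)$ edges of $\pi'$.

A \emph{meeting} is a pair of vertices $x\in\pi$, $x'\in\pi'$ with $d(x,x')\le D$. Meetings have the following property.
\begin{quote}
($*$) Let $(x,x')$, $(v,v')$, $(y,y')$ be meetings, with $v$ between $x$ and $y$ and more than $3D$ from both. Then $v'$ is strictly between $x'$ and $y'$.
\end{quote}
Indeed, otherwise
\[
d(x',y')=|d(x',v')-d(v',y')|\le|d(x,v)-d(v,y)|+4D.
\]
But also $d(x',y')\ge d(x,v)+d(v,y)-2D$. Together these give $\min\{d(x,v),d(v,y)\}\le3D$, a contradiction.

\emph{First kind.} Let $(x,x')$ and $(y,y')$ be meetings with $x$ as early and $y$ as late as possible on $\pi$. Suppose that $e,e'$ are close and that $e$ is at least $10D$ from both $x$ and $y$. Then $x,y$ lie in different rays of $e$. By ($*$), both endpoints of $e'$ are strictly between $x'$ and $y'$. Also, $x'$ and $y'$ are at least $8D$ from $e'$. So $e,e'$ have parallel orientations. This leaves $O(\lambda)$ choices of $e$ for a crossing of the first kind, and hence $O(\lambda^2)$ such crossings.

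\emph{Second kind.} Fix one of the four ways to direct $\pi$ and $\pi'$; this fixes $\phi$. Consider the parallel steep pairs $(\alpha,\gamma)$ with these directions. Say that one pair precedes another if its arcs are strictly earlier on both paths. We bound antichains and chains in this partial order.

Two incomparable pairs can be named $(\alpha_1,\gamma_1)$ and $(\alpha_2,\gamma_2)$ so that $\alpha_2$ is no earlier than $\alpha_1$, and $\gamma_2$ is no later than $\gamma_1$. Denote the tails by $a_1,c_1,a_2,c_2$. The link between $\alpha_1^-$ and $\gamma_1^-$ gives a meeting at least $8D$ before $(a_1,c_1)$ on both paths. If $d(a_1,a_2)>3D$, then ($*$) places $c_2$ strictly after $c_1$, a contradiction. So $d(a_1,a_2)\le3D$ and $d(c_1,c_2)\le5D$.

Thus an antichain involves $O(\lambda)$ arcs of each path. Number these arcs along their paths. Two pairs with the same difference of numbers are comparable, so the antichain has size $O(\lambda)$.

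By~\eqref{eq:phi}, $\phi$ is nondecreasing along $\pi$ and nonincreasing along $\pi'$. Moving from the tails of a pair to its heads raises the difference of the $\phi$-values by $g$. So the values of $\Delta$ along a chain satisfy
\[
\Delta_{i+1}\ge\Delta_i+g_i\ge\Delta_i+\max\{1,|\Delta_i|/\lambda\}.
\]
Also $|\Delta_i|\le2D=4\lambda\omega$. At most $2\lambda+1$ values lie in $[-\lambda,\lambda]$. At most $\lambda$ lie in each interval $\pm(2^r\lambda,2^{r+1}\lambda]$, and there are $O(\log N)$ relevant $r$. Chains therefore have size $O(\lambda^2)$. By Dilworth's theorem there are $O(\lambda^3)$ pairs. \qed
\end{proof}

\subsection{Dense edge sets contain crossings}

\begin{lemma}\label{lem:orient}
Let $\alpha_0,\alpha,\gamma$ be arcs on pairwise close edges. If $\alpha$ and $\gamma$ are parallel to $\alpha_0$, then $\alpha$ is not parallel to the reverse of $\gamma$.
\end{lemma}

\begin{proof}
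Otherwise the rays $\alpha_0^+,\alpha^+,\gamma^-,\alpha_0^-,\alpha^-,\gamma^+$ form a cycle of six links. Rays three steps apart in this cycle are the two rays of one edge. Let $|x|$ be the distance from $x$ to the tail of $\alpha_0$. For $x$ in a ray of one of the three edges $e$, the value $|x|$ is within $D$ of $d(x,e)$. Hence
\begin{align*}
d(x,y)&\le\big||x|-|y|\big|+2D&&\text{for $x,y$ in the same ray,}\\
d(x,y)&\ge|x|+|y|-2D&&\text{for $x,y$ in the two rays of one edge.}
\end{align*}
Fix witnesses $x,x'$ for each link, and call $h=\min\{|x|,|x'|\}$ its height. Then $h\ge7D$, and both $|x|$ and $|x'|$ lie in $[h,h+D]$.

Let $h_2$ be the least height, and let $h_1,h_3$ be the heights of the two neighboring links. Follow these three links and the two rays between them. This joins the two rays of one edge by a walk of length at most
\[
3D+(h_1-h_2+3D)+(h_3-h_2+3D).
\]
Its ends are at distance at least $h_1+h_3-2D$. So $2h_2\le11D$, contradicting $h_2\ge7D$. \qed
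\end{proof}

\begin{lemma}\label{lem:dense}
If $F\subseteq E_\omega$ has all its endpoints in $U$ and $|F|>40|U|$, then $F$ contains a crossing.
\end{lemma}

\begin{proof}
Suppose not. Pass to a subgraph of $F$ with minimum degree at least $40$. Let $X_r$ be the set of its vertices within $r$ hops of a fixed vertex. For some $r\le\log N$ we have $|X_{r+1}|\le2|X_r|$. Then $X:=X_{r+1}$ spans at least $10|X|$ edges. These edges are pairwise close, because any two vertices of $X$ are within $\lambda$ hops.

Choose an arc $\alpha_0$ on one of these edges, and discard the edges that touch it. At least $8|X|$ edges remain. As there is no crossing of the first kind, we can orient each of them parallel to $\alpha_0$. For the same reason, and by Lemma~\ref{lem:orient}, any two vertex-disjoint arcs among them are parallel.

A random bipartition shows that $X$ can be split so that at least $2|X|$ arcs go from the first part to the second. These arcs contain a subgraph of minimum degree at least $3$, and hence a cycle of length $2j\le\lambda$. Write the arcs of the cycle as
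\[
\alpha_i=(a_i,b_i),\qquad\gamma_i=(a_{i+1},b_i),\qquad i\in\mathbb Z_j.
\]
By symmetry, assume that $\sum_iw(\alpha_i)\ge\sum_iw(\gamma_i)$. The two families have the same set of tails and the same set of heads. So the distance terms in their slacks cancel, and for every $i$,
\[
\sum_l\sigma_{\alpha_i}(\alpha_l)\ \ge\ \sum_l\sigma_{\alpha_i}(\gamma_l)\ \ge\ \sigma_{\alpha_i}(\gamma_i)\ \ge\ 1.
\]

Choose $i,l$ to maximize $\sigma^*:=\sigma_{\alpha_i}(\alpha_l)$. Then $\sigma^*\ge1$, so $i\ne l$, and $\alpha_i,\alpha_l$ are vertex-disjoint. By the display, each of $\sigma_{\alpha_i}$ and $\sigma_{\alpha_l}$ sums to at most $2j\sigma^*$ over the cycle. By~\eqref{eq:phi}, the function $\phi$ of this pair has total variation at most $4j\sigma^*$ around the cycle. Therefore
\[
|\Delta(\alpha_i,\alpha_l)|\le2j\sigma^*\le\lambda\,g(\alpha_i,\alpha_l).
\]
The pair is parallel and steep, so it is a crossing. This is a contradiction. \qed
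\end{proof}

\begin{proof}[Lemma~\ref{lem:union}.2]
Let $m=|E_\omega|$, and let $Y$ be the number of crossings. We may assume $m\ge80z$. Keep each vertex independently with probability $q=80z/m$. An edge survives with probability $q^2$. A crossing has four distinct vertices, so it survives with probability $q^4$.

Delete one edge from each surviving crossing. By Lemma~\ref{lem:dense}, at most $40$ edges per kept vertex remain. Taking expectations gives
\[
q^2m-q^4Y\le40qz=q^2m/2,
\]
so $Y\ge m/(2q^2)=\Omega(m^3/z^2)$. With Lemma~\ref{lem:few}, this proves~\eqref{eq:class}. \qed
\end{proof}

\section{Conclusion}

Deleting edges in rounds, one cluster size at a time, improves the known additive error at every size from $n$ to $n^{4/3-\eps}$. The same bounds hold in weighted graphs with local error.

The optimal exponent remains open. At linear size, our bound of $2/5$ is still far from the lower bound of~\cite{BHVWX24}. One obstacle is Lemma~\ref{lem:subset}. A graph on $z$ vertices with $z^{1/4}$ terminals has an exact subsetwise preserver of linear size, yet with slightly more terminals we only guarantee error about $z^{3/8}$. Does the error in fact grow gradually past this threshold? We also have no bound on the lightness of our spanners, and we ask whether a similar tradeoff holds for total weight.

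\begin{thebibliography}{99}
\bibitem{AB17} Abboud, A., Bodwin, G.: The 4/3 additive spanner exponent is tight. J. ACM 64(4) (2017)
\bibitem{ABHKS21} Ahmed, R., Bodwin, G., Hamm, K., Kobourov, S., Spence, R.: On additive spanners in weighted graphs with local error. In: WG (2021). arXiv:2103.09731
\bibitem{ABSKS20} Ahmed, R., Bodwin, G., Darabi Sahneh, F., Kobourov, S., Spence, R.: Weighted additive spanners. In: WG (2020)
\bibitem{ACIM99} Aingworth, D., Chekuri, C., Indyk, P., Motwani, R.: Fast estimation of diameter and shortest paths (without matrix multiplication). SIAM J. Comput. 28(4) (1999)
\bibitem{ACNS82} Ajtai, M., Chv\'atal, V., Newborn, M., Szemer\'edi, E.: Crossing-free subgraphs. Ann. Discrete Math. 12 (1982)
\bibitem{ADDJS93} Alth\"ofer, I., Das, G., Dobkin, D., Joseph, D., Soares, J.: On sparse spanners of weighted graphs. Discrete Comput. Geom. 9 (1993)
\bibitem{BKMP10} Baswana, S., Kavitha, T., Mehlhorn, K., Pettie, S.: Additive spanners and $(\alpha,\beta)$-spanners. ACM Trans. Algorithms 7(1) (2010)
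\bibitem{BHVWX24} Bodwin, G., Hoppenworth, G., Vassilevska Williams, V., Wein, N., Xu, Z.: Additive spanner lower bounds with optimal inner graph structure. In: ICALP (2024)
\bibitem{BV15} Bodwin, G., Vassilevska Williams, V.: Very sparse additive spanners and emulators. In: ITCS (2015)
\bibitem{BV21} Bodwin, G., Vassilevska Williams, V.: Better distance preservers and additive spanners. ACM Trans. Algorithms 17(4) (2021). arXiv:1505.05599
\bibitem{Che13} Chechik, S.: New additive spanners. In: SODA (2013)
\bibitem{CCTY26} Chen, Y., Chen, Y., Tan, Z., Yang, M.: Improved bounds on distance preservers. arXiv:2611.05878 (2026)
\bibitem{CE06} Coppersmith, D., Elkin, M.: Sparse sourcewise and pairwise distance preservers. SIAM J. Discrete Math. 20(2) (2006)
\bibitem{EGN21} Elkin, M., Gitlitz, Y., Neiman, O.: Improved weighted additive spanners. In: DISC (2021)
\bibitem{KS97} Klein, P., Subramanian, S.: A randomized parallel algorithm for single-source shortest paths. J. Algorithms 25(2) (1997)
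\bibitem{LL24} La, A., Le, H.: New weighted additive spanners. arXiv:2408.14638 (2024)
\bibitem{MVV87} Mulmuley, K., Vazirani, U., Vazirani, V.: Matching is as easy as matrix inversion. Combinatorica 7(1) (1987)
\bibitem{PS89} Peleg, D., Sch\"affer, A.: Graph spanners. J. Graph Theory 13(1) (1989)
\bibitem{Pet09} Pettie, S.: Low distortion spanners. ACM Trans. Algorithms 6(1) (2009)
\bibitem{Sze97} Sz\'ekely, L.: Crossing numbers and hard Erd\H{o}s problems in discrete geometry. Combin. Probab. Comput. 6(3) (1997)
\bibitem{TZ23} Tan, Z., Zhang, T.: Almost-optimal sublinear additive spanners. In: STOC (2023)
\end{thebibliography}

\end{document}
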